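\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\ave}{ave}
\allowdisplaybreaks

\title{Graphon estimation in unbalanced bipartite graphs\\ without clustering the larger side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a graphon with $K\times L$ constant blocks from an $n\times m$ matrix with unobserved row and column labels. The known upper bound pays for clustering every row, and when $n\gg m$ it can exceed the known lower bound by a power of $n$. We show that neither bound is sharp. For fixed $K,L$ and $n\ge m$, the normalized squared minimax risk in the binomial model has order
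$1\wedge\{(sm)^{-1}n^{-1/(2K-1)}+(s\sqrt{nm})^{-1}+m^{-1/2}\}$,
where $s$ is the signal-to-noise ratio of one entry. For growing $K$ and $L$, under conditions on their sizes, we determine the risk up to constants for every $s$ when $K\ge(\log n)^{1+\varepsilon}$. For smaller $K$ we determine it up to a factor $\log^2K=O((\log\log n)^2)$. The upper bound holds for noise of unknown law satisfying a Bernstein condition. It needs no separation between blocks and no lower bound on their sizes.
\end{abstract}

\section{Introduction}

A matrix of purchases may have far more customers (rows) than products (columns), with too few purchases per customer to tell that customer's type. This paper asks how well the underlying graphon can be estimated from such a matrix $\mathbf H\in\R^{n\times m}$. We work in the setting of Donier-Meroz, Dalalyan, Kramarz, Chon\'e and D'Haultf\oe uille \cite{DM}. Let $\mathcal W_\rho[K,L]$ be the set of functions $[0,1]^2\to[0,\rho]$ that are constant on the rectangles formed by some partition into $K$ row intervals and some partition into $L$ column intervals.

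\begin{assumption}\label{a:model}
The latent variables $U_1,\dots,U_n,V_1,\dots,V_m$ are independent and uniform on $[0,1]$. Given these variables, the entries $H_{ij}$ are independent, and the law of $H_{ij}$ is a function of $(U_i,V_j)$. Its mean is $W^*(U_i,V_j)$, where $W^*\in\mathcal W_\rho[K,L]$. The noise $\xi_{ij}=H_{ij}-W^*(U_i,V_j)$ satisfies, conditionally,
$\log\E e^{u\xi_{ij}}\le \sigma^2u^2/\{2(1-\mathsf b|u|)\}$ for $|u|<1/\mathsf b$.
\end{assumption}

The requirement that the law be a function of $(U_i,V_j)$ holds for the Bernoulli, binomial, Poisson and Gaussian models of \cite{DM}. We put
\[
s=\frac{\rho^2}{\sigma^2+\mathsf b\rho},\qquad d=sm .
\]
In the \emph{binomial model}, $\rho\le1$ and $NH_{ij}$ is binomial with $N$ trials. We then take $\sigma^2=\rho/N$ and $\mathsf b=1/(3N)$, so that $s=3N\rho/4$. For $N=1$, the number $d$ is the scale of the degree of a row. Throughout, $2\le K\le n$ and $2\le L\le m$. After transposing $\mathbf H$ if necessary, we also have
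\begin{equation}\label{e:orient}
m\log L\le n\log K .
\end{equation}

\subsection{Measuring the quality of an estimator}

The loss is $\delta(W,W')=\inf\|W\circ(\tau_1\otimes\tau_2)-W'\|_{\mathbb L^2}$, where the infimum is over measure-preserving bijections $\tau_1,\tau_2$ of $[0,1]$. Our object is the normalized minimax risk
\[
\mathcal R=\rho^{-2}\inf_{\widehat W}\sup_{W^*\in\mathcal W_\rho[K,L]}\E\,\delta^2(\widehat W,W^*).
\]
In the binomial model, Theorems 3 and 4 of \cite{DM} give, under their respective conditions,
\begin{equation}\label{e:old}
1\wedge\Big(\frac{KL}{nd}+\frac{\sqrt{m/n}}{d}+\sqrt{\frac Kn}+\sqrt{\frac Lm}\Big)
\lesssim\mathcal R\lesssim
\frac{KL}{nd}+\frac{\log K}{d}+\sqrt{\frac Kn}+\sqrt{\frac Lm}.
\end{equation}
The upper bound is that of least squares. Its term $\log K/d$ is the cost of labelling the rows, and it does not decrease as more rows are observed.

\subsection{Our contributions}

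\begin{itemize}
\item We replace $\log K/d$ by two terms that are never of larger order (Theorem~\ref{t:up}). One is the cost of grouping the columns. The other is the cost of learning the distribution of the rows from its moments. The conditions of \cite{DM} on the smallest block and on sparsity are not needed.
\item We prove lower bounds for both terms (Theorem~\ref{t:low}). They give the order of $\mathcal R$ for bounded $K,L$ and for $K\ge(\log n)^{1+\varepsilon}$. In between, a factor of at most $\log^2K$ remains open.
\item We prove a dimension-free comparison between moments and transport cost for measures with $K$ atoms (Proposition~\ref{p:mom}). It allows each factor of a moment to see a slightly different copy of the atoms, which is what lets us handle noise of unknown law.
\end{itemize}

\subsection{Prior work}

Least squares rates for block-constant mean matrices were found in \cite{GLZ,GLMZ}. The loss $\delta$ was studied in \cite{KTV} for unipartite graphs and in \cite{DM} for bipartite ones. To our knowledge, \eqref{e:old} is the best earlier result for the present problem. In structured bipartite block models, the smaller side can be clustered at edge densities of order $(nm)^{-1/2}$ \cite{FP,NST,BT}. Corollary~\ref{c:fixed} shows that such densities need not suffice for estimating the graphon.

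Given the column labels, the rows are a sample from a mixture. The exponent $1/(4K-2)$ for univariate mixtures is due to Heinrich and Kahn \cite{HK}. Wu and Yang \cite{WY} obtained it through moments and polynomial interpolation. The closest work is that of Doss, Wu, Yang and Zhou \cite{DWYZ}. For Gaussian mixtures in $\R^m$ with known variance, bounded centers and fixed $K$, they prove the $W_1$ rate $(m/n)^{1/4}\wedge1+n^{-1/(4K-2)}$. We borrow their plan of reducing the dimension and then fitting moment tensors of low rank. Here, however, $K$ grows, the noise law is unknown, and the centers may be arbitrarily close or far apart relative to the noise. Related moment problems are treated in \cite{LRSS,FL}.

Several other tools are borrowed: moments built from independent views \cite{AHK}, polynomial approximation as a route from moments to transport \cite{LRSS,KV}, median-of-means over VC classes \cite{Dep}, resilience \cite{SCV}, and the conditional second moment method \cite{BMNN}.

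\subsection{Notation}

We fix $\varepsilon\in(0,1/2)$. The constants $c,C,\dots$ and those implicit in $\lesssim$ and $\asymp$ depend on $\varepsilon$ only. For matrices and tensors, $\|\cdot\|$ is the Frobenius norm. A tensor has rank at most $k$ if it is a sum of $k$ product tensors. The \emph{type} of a row or column is the index of the interval containing its latent variable. Row type $a$ has probability $\mu_a$ and, given $\boldsymbol V=(V_j)$, mean vector $\theta_a$. Given $\boldsymbol V$, the rows $H_i$ are i.i.d. We set
\[
\alpha=\sqrt{L/m},\qquad \kappa=1\wedge\frac{m\log L}{n},\qquad
\gamma(u)=\sqrt{Lu}\wedge\log\big(1+\sqrt{Ku}\big).
\]
Let $k_*$ be the least integer $k\ge2$ such that $k=K$, or $k\ge\log n$, or $kn^{-1/(2k-1)}\ge d$. Define
\begin{equation}\label{e:rate}
\psi=\frac1{k_*^2}\wedge\frac{n^{-1/(2k_*-1)}}{k_*d},\qquad
R=\frac{KL}{nd}+\frac{\gamma(\kappa)}d+\psi\log^2K+\sqrt{\frac Kn}+\sqrt{\frac Lm}.
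\end{equation}

\section{Estimators of the column partition and the graphon}\label{s:est}

We impose the following conditions on the numbers of blocks. They do not involve $s$.

\begin{assumption}\label{a:size}
Either $K\vee L\le1/\varepsilon$, or both of the following hold:
\begin{itemize}
\item[(a)] $KL\ge K\log^2K+L\log^2L$;
\item[(b)] if $K<n^\varepsilon$, then $L\le n^{1-\varepsilon}$ and $L\le m/(K\wedge\log n)^{16}$.
\end{itemize}
\end{assumption}

Condition (a) is the one required for the lower bound of \cite{DM}. In all cases $\log^2K\lesssim L$ and $\log^2L\lesssim K$. To define and analyze the estimator, we divide $\mathbf H$ by $\rho$ and so assume $\rho=1$. The estimator uses $K,L,\rho,s$, and we make no claim about its running time. The constants $C$ in its definition are sufficiently large. All choices are made in semialgebraic sets and can be made measurably. If such a set is empty, the output is the zero graphon.

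\subsection{The least squares regime}

Fix small constants $c_0,c_1$, then a large $C_*$, and then a small $c_2$. We distinguish two cases and define a number of views $P$.
\begin{itemize}
\item \emph{Case I:} $k_*=K\le c_0\log n$ and $Kn^{-1/(2K-1)}<d$. Then $\psi=n^{-1/(2K-1)}/(Kd)$. Put $P=3K$.
\item \emph{Case II:} all other parameters. Then $\psi\asymp k_*^{-2}\wedge(k_*d)^{-1}$. Put $P=\lfloor c_1k_*\rfloor$.
\end{itemize}
We speak of the \emph{least squares regime} if $R\ge c_2$, or $\kappa\ge c_2$, or $d\ge\alpha^{-1}\log K$, or Case II holds with $k_*\le C_*\log K$. Each of these conditions implies
\begin{equation}\label{e:lsreg}
1\wedge(\log K/d)\lesssim R .
\end{equation}
In this regime, $\widehat W$ is the step function of the least squares estimator over all $K\times L$ block-constant matrices with entries in $[0,1]$.

The rest of this section concerns the other parameters. There $n$ and $m$ are large. With $\bar p=K\wedge\log n$, we have $\log K\le P\le3\bar p$. Since $k_*\le\log n+2$, we also have $K\le n^{\varepsilon/10}$. By \eqref{e:orient}, $m\lesssim n\log n$. Assumption~\ref{a:size} then gives
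\begin{equation}\label{e:facts}
\begin{gathered}
K^3L\log n\lesssim n^{1-\varepsilon/2},\qquad d\le P/\alpha,\qquad d\lesssim\sqrt m,\\
\frac{\bar p^{\,7}(L+\log m)+\bar pL\log m}{m}+\frac{K^2L\log n}{n}\lesssim\alpha .
\end{gathered}
\end{equation}
We split the rows into three nearly equal sets $I_1,I_2,I_3$.

\subsection{Selecting a partition of the columns}\label{s:col}

Let $J_0$ consist of the first $\lceil m/2\rceil$ columns, and equip $\R^{J_0}$ with the inner product $\langle u,v\rangle=s\sum_{j\in J_0}u_jv_j$. For $z:J_0\to[L]$, let $\Pi_z$ be the projection that subtracts the mean of each class. Put
\[
\kappa_1=(m\log L+K^2L\log n)/n,\qquad q_*=\lceil\log(e\vee K\kappa_1)\rceil .
\]
We take for $\widehat z$ any partition that passes the following two tests.

\emph{Test A.} Consider any $I\subset I_1$ and any $K\times L$ block-constant matrix $(\theta'_i)_{i\in I}$ with entries in $\{0,1/m,\dots,1\}$. With $w_i=\Pi_z\theta'_i$, we require
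\begin{equation}\label{e:testA}
\Big|\sum_{i\in I}\langle w_i,H_i\rangle\Big|\le\frac18\sum_{i\in I}|w_i|^2+C\big(n\kappa_1+|I|\log(K/\kappa_1)\big).
\end{equation}

\emph{Test B.} For $q\in\{1,q_*\}$, fix disjoint sets $J_1,\dots,J_{2q-1}$ of at least $m/(8q)$ columns outside $J_0$. An \emph{instrument} for $z$ is a map
\[
g(H_i)=\sum_{b=1}^Kw_b\prod_{v=1}^{2q-1}\Big(\sum_{j\in J_v}u_{b,v,z'(j)}H_{ij}\Big),\qquad
w_{b,j}=\one_{\{z'(j)\in\mathcal L\}}\big(w'_{b,z'(j)}-w''_{b,z(j)}\big).
\]
Here $z':[m]\to[L]$, $\mathcal L\subset[L]$, and the real arrays $u,w',w''$ are arbitrary subject to $\Pi_zw_b=w_b$. Form $\lceil Cn\kappa_1\rceil$ disjoint batches in $I_1$, of equal and maximal size. For every instrument, we require that at most half of the batches satisfy
\begin{equation}\label{e:testB}
\Big(\sum_{i\in\text{batch}}\langle g(H_i),H_i\rangle\Big)^2>4\sum_{i\in\text{batch}}|g(H_i)|^2 .
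\end{equation}

\subsection{Localized moments of the rows}\label{s:row}

Delete fewer than $2P$ columns from each class of $\widehat z$, so that the class sizes $m_\ell$ are multiples of $2P$. By \eqref{e:facts}, at least $m/4$ columns remain. Split each class uniformly at random into one half, called view $0$, and $P$ equal parts, called views $1,\dots,P$. Let $E$ be the space of vectors indexed by the nonempty classes, with
\[
|x|^2=\sum_\ell m_\ell x_\ell^2\Big/\sum_\ell m_\ell .
\]
Let $Y_i^{(v)}\in E$ be the vector of class averages of row $i$ in view $v$. Put $\omega^2=CP(L+\log m)/m$ and fix an integer $1\le t\le\lceil\log m\rceil$.

First choose points $(\tilde y_i)_{i\in I_2}$ with coordinates in $[0,1]$, taking at most $K$ values, such that
\begin{equation}\label{e:centers}
\sum_{i\in I}\langle w,Y_i^{(0)}-\tilde y_i\rangle\le\frac{|I||w|^2}4+\frac Cd\Big(L+t+|I|\log\frac{en}{|I|}\Big)
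\end{equation}
for all nonempty $I\subset I_2$ and all $w$ with $\|w\|_\infty\le1$. Call these values $y_1,\dots,y_K$. Assign each row $i\in I_3$ to the \emph{cell} $b_i$ of the point $y_b$ nearest to $Y_i^{(0)}$. Let $\widehat\pi_b$ be the empirical frequency of cell $b$.

A \emph{candidate} consists of points $x_a^{(v)}\in E$ with coordinates in $[0,1]$, for $a\in[K]$ and $0\le v\le P$, and of weights $\mu_{ab}\ge0$, for $a,b\in[K]$, with total mass at most one. We write $x_a=x_a^{(0)}$. Form $B=\lceil CK^3Lt\rceil$ disjoint batches in $I_3$, of equal and maximal size. The candidate is \emph{feasible} if two conditions hold. The first is
\begin{equation}\label{e:feas}
|x_a^{(v)}-x_a|\le\omega,\quad \mu_{ab}\le eKe^{-d|x_a-y_b|^2/C},\quad
\sum_b\Big|\sum_a\mu_{ab}-\widehat\pi_b\Big|\le Ct\big(\sqrt{K/n}+\alpha\big).
\end{equation}
The second is that, for every $b$, every $T\subset[P]$ and every tensor $F$ of rank at most $2K$ with $\|F\|\le1$, more than half of the batches satisfy
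\begin{equation}\label{e:mom}
\Big|\Big\langle F,\ \ave_{i\in\text{batch}}\one_{\{b_i=b\}}\bigotimes_{v\in T}(Y_i^{(v)}-y_b)-\sum_a\mu_{ab}\bigotimes_{v\in T}(x_a^{(v)}-y_b)\Big\rangle\Big|
\le\eta_{|T|},
\end{equation}
where $\eta_j=C(CP/d)^{j/2}\sqrt{B/n}$.

\subsection{Estimating the graphon}

Choose a feasible candidate $(\widehat x,\widehat\mu)$. Let $\widehat W_t$ have column intervals with lengths proportional to $m_\ell$. Its rows equal $\widehat x_a$ on an interval of length $\sum_b\widehat\mu_{ab}$, and they vanish on the remaining interval. We select $t$ by Lepski's rule: $\widehat W=\widehat W_{\hat t}$, where $\hat t$ is the least $t$ such that $\delta^2(\widehat W_t,\widehat W_u)\le4C_0uR$ for all $t\le u\le\lceil\log m\rceil$. The constant $C_0$ is that of \eqref{e:tail} below.

\section{Finite sample risk bounds}

\subsection{Risk bound for the column partition}

\begin{prop}\label{p:col}
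Suppose that Assumptions~\ref{a:model} and~\ref{a:size} hold and that we are outside the least squares regime. With probability at least $1-C/m$, some partition passes both tests, and every partition $z$ that passes satisfies, in the norm of Section~\ref{s:col},
\[
\sum_a\mu_a|\Pi_z\theta_a|^2\lesssim\gamma(\kappa_1)+d\alpha .
\]
\end{prop}

\subsection{From moments to transport cost}

Let $S$ be a set of at most $2K$ indices. To each $a\in S$ attach points $x_a,x_a^{(1)},\dots,x_a^{(P)}$ of a Euclidean space, with $|x_a^{(v)}-x_a|\le\omega$. For sub-probability measures $\mu,\nu$ on $S$, put
\[
M_T=\sum_a(\mu_a-\nu_a)\bigotimes_{v\in T}x_a^{(v)},\qquad
\cT(\mu,\nu)=\min_\pi\sum_{a,a'}\pi_{aa'}|x_a-x_{a'}|^2 .
\]
The minimum is over $\pi\ge0$ with total mass $\mu(S)\wedge\nu(S)$ and with marginals at most $\mu$ and $\nu$. Write $w=\mu(S)+\nu(S)$.

\begin{prop}\label{p:mom}
The following claims hold with absolute constants, for all $K\ge2$ and $\omega\ge0$.
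\begin{enumerate}
\item If $1\le P\le K$, $|x_a|\le1$ for all $a$, and $\|M_T\|\le\eta$ for all $T\subset[P]$, then
\[
\cT(\mu,\nu)\le C\big(P^{-2}\log^2K+P^6\omega^2\big)w+C^P\eta .
\]
\item Let $P=3K$ and $0<\tau\le c$. Suppose that $(\mu+\nu)\{a:|x_a|>u\}\le e^{-Ku^2}$ for all $u\ge1$, and that $\|M_T\|\le\tau^{2K-1}$ whenever $|T|\le2K-1$. Then
\[
\cT(\mu,\nu)\le C\big(\tau^2K^{-2}\log^2K+K^6\omega^2\big)(w+1/K).
\]
\end{enumerate}
\end{prop}

\subsection{Risk bound for the graphon estimator}

\begin{theorem}\label{t:up}
Under Assumptions~\ref{a:model} and~\ref{a:size}, the estimator of Section~\ref{s:est} satisfies
\[
\E\,\delta^2(\widehat W,W^*)\le C\rho^2\Big\{1\wedge\Big(\frac{KL}{nd}+\frac{\gamma(\kappa)}{d}+\psi\log^2K+\sqrt{\frac Kn}+\sqrt{\frac Lm}\Big)\Big\}.
\]
\end{theorem}

We have $\gamma(\kappa)\lesssim\log K$ and $\psi\lesssim1/(d\log n)$. The bound is therefore never of larger order than the upper bound in \eqref{e:old}. For fixed $K$ and $L$, the term $1/d$ of least squares is multiplied by $\sqrt{m/n}+n^{-1/(2K-1)}$. If $K$ and $d$ are both at least $\log n$, the third term has order
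\[
\frac{\log K}{d}\cdot\frac{\log K}{\log n}.
\]

\section{Lower bounds on the minimax risk}

\begin{theorem}\label{t:low}
In the binomial model, under Assumption~\ref{a:size},
\[
\mathcal R\ge c\Big\{1\wedge\Big(\frac{KL}{nd}+\frac{\gamma(\kappa)}{d}+\psi\log^2\frac{eK}{k_*}+\sqrt{\frac Kn}+\sqrt{\frac Lm}\Big)\Big\}.
\]
\end{theorem}

Since $k_*\le\log n+2$, the two theorems give the following.

\begin{corollary}\label{c:match}
In the binomial model, under Assumption~\ref{a:size}, we have $\mathcal R\asymp1\wedge R$ if $K\le1/\varepsilon$ or $K\ge(\log n)^{1+\varepsilon}$. For the other values of $K$, the two sides agree up to a factor $C\log^2K$.
\end{corollary}

For bounded $K$, the quantity $\psi$ has order $1\wedge(n^{-1/(2K-1)}/d)$. This gives a simple formula.

\begin{corollary}\label{c:fixed}
In the binomial model, under \eqref{e:orient} and with constants depending only on $K$ and $L$,
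\[
\mathcal R\asymp1\wedge\Big(\frac{n^{-1/(2K-1)}}{N\rho m}+\frac1{N\rho\sqrt{nm}}+\frac1{\sqrt m}\Big).
\]
\end{corollary}

The same formula holds for all $n\ge m$. Indeed, if \eqref{e:orient} fails then $n\asymp m$, and the first term is dominated by the second in either orientation. As an example, take $K=L=2$, $N=1$, $n=m^6$ and $\rho=m^{-11/4}$. Then $\mathcal R\asymp m^{-1/4}$, whereas the lower bound in \eqref{e:old} is $m^{-1/2}$ and the upper bound is trivial.

\begin{remark}
For unbounded $K\le(\log n)^{1+o(1)}$, we do not know the right factor between $\log^2(eK/k_*)$ and $\log^2K$. We also make no claim outside Assumption~\ref{a:size}, or for H\"older graphons.
\end{remark}

\section{Proof of Theorem~\ref{t:up} (risk bound for $\widehat W$)}

The loss is at most one. In the least squares regime, the claim follows from \eqref{e:orient}, \eqref{e:lsreg} and Lemma~\ref{l:noise}. For the other parameters we prove that, for each $t$,
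\begin{equation}\label{e:tail}
\Prob\big(\delta^2(\widehat W_t,W^*)>C_0tR\big)\le Ce^{-t}.
\end{equation}
If none of these events occurs for the indices $u\ge t$, then $\hat t\le t$ and $\delta^2(\widehat W,W^*)\le9C_0tR$. Summing over $t$ and using $1/m\le R$ then proves the theorem.

\paragraph{The views.}
Condition on $\boldsymbol V$ and $\widehat z$. Let $\bar x_a$ be the vector of class averages of $\theta_a$ over the retained columns, and let $x_a^{(v)}$ be the same vector for view $v$. By Hoeffding's inequality for sampling without replacement, the variables $\sqrt{m_\ell/P}\,(x^{(v)}_{a,\ell}-\bar x_{a,\ell})$ are sub-Gaussian with an absolute constant. They are independent over $\ell$, and $\log(KP)\lesssim L$. Hence, with probability at least $1-1/m$,
\[
|x_a^{(v)}-\bar x_a|\le\omega/2\quad\text{for all }a,v.
\]
We condition on such views. By \eqref{e:facts}, $P^6\omega^2\lesssim\alpha\le P/d$.

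\paragraph{The cells.}
By Lemma~\ref{l:noise} and a union bound over $I$, the true means of the $Y_i^{(0)}$ satisfy \eqref{e:centers} with probability at least $1-e^{-t}$. Call a type \emph{rare} if $\mu_a<CK(L+t)/n$. Rare types have total mass at most $CK^2(L+t)/n\lesssim\alpha$. With probability at least $1-e^{-t}$, each other type has at least half of its expected number of rows in $I_2$.

For such a type $a$, a set $I$ of at least $cn\mu_a/K\ge L+t$ of its rows share one value $\tilde y_i=y$. Apply \eqref{e:centers} to the chosen points with $w=x_a-y$, apply it to the true means with $-w$, and add. This gives
\begin{equation}\label{e:near}
d|x_a-y|^2\le C\log(eK/\mu_a).
\end{equation}
Condition on $y_1,\dots,y_K$. For $a$ not rare, let $\mu_{ab}$ be the probability that a row of $I_3$ has type $a$ and falls in cell $b$. For rare $a$, put $\mu_{ab}=0$.

If $|x_a-y_b|\le3|x_a-y|$, the bound on $\mu_{ab}$ in \eqref{e:feas} follows from \eqref{e:near}. Otherwise, a row of type $a$ falls in cell $b$ only if
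\[
\langle y_b-y,Y^{(0)}-x_a\rangle\ge\tfrac49|x_a-y_b|^2\ge\tfrac14|y_b-y|^2 .
\]
Since $|y_b-y|\ge\frac23|x_a-y_b|$, inequality \eqref{e:basic} bounds the probability of this event by $e^{-cd|x_a-y_b|^2}$. So the bound on $\mu_{ab}$ holds here too. The last condition in \eqref{e:feas} holds with probability at least $1-e^{-t}$, by the bounded differences inequality.

\paragraph{The moments.}
Given the type and the cell of a row, the vectors $Y^{(1)},\dots,Y^{(P)}$ are independent. They have means $x_a^{(v)}$ and covariances at most $(CP/d)\,\mathrm{Id}$. Restricted to the types that are not rare, the contribution of one row to \eqref{e:mom} thus has second moment at most
\[
\sum_a\mu_{ab}\big(2|x_a-y_b|^2+CP/d\big)^{|T|}\le(C'P/d)^{|T|}.
\]
Here we used \eqref{e:feas} and $|T|\vee\log K\le P$.

A batch contains a rare row with probability at most $1/10$. By Chebyshev's inequality, it therefore violates \eqref{e:mom} with probability at most $1/5$. Apply Lemma~\ref{l:vc} with $K2^P$ families, $O(KPL)$ parameters and degree $2P$. It shows that the true candidate $(x,\mu)$ is feasible with probability at least $1-Ce^{-t}$.

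On this event, fix $b$ and $T$. The difference of the moment tensors of the true and the chosen candidates has rank at most $2K$. Take $F$ proportional to it. Some batch satisfies \eqref{e:mom} for both candidates, so the difference has norm at most $2\eta_{|T|}$.

\paragraph{Transport within the cells.}
Let $\cT_b$ be the cost $\cT$ between $(\mu_{ab})_a$ and $(\widehat\mu_{ab})_a$, on the disjoint union of the two sets of atoms. We claim that
\begin{equation}\label{e:cells}
\sum_b\cT_b\lesssim t\psi\log^2K+\alpha .
\end{equation}
In cell $b$, move the origin to $y_b$ and divide all lengths by a number $r$. Let $A$ be a large constant.

In Case I, take $r^2=AP/d$. The tail condition in claim 2 of Proposition~\ref{p:mom} follows from \eqref{e:feas}. Since $L\le C^K$, the moment condition holds with $\tau=C(t/n)^{1/(4K-2)}$. This is at most $c$ when $c_0$ is small. Summing over the $K$ cells gives
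\[
\sum_b\cT_b\lesssim r^2\tau^2K^{-2}\log^2K+K^6\omega^2,
\]
and \eqref{e:cells} follows.

In Case II, take $r^2=1\wedge(AP/d)$. If $r=1$, all atoms lie in the unit ball. If $r<1$, then by \eqref{e:feas} the atoms outside that ball contribute at most $e^{-cAP}$ to the mass, to each rescaled moment tensor, and to the rescaled transport cost. We may thus apply claim 1 to the atoms inside, with
\[
\eta=C\{C(1\vee P/d)\}^{P/2}\sqrt{B/n}+e^{-cAP}.
\]
By the minimality of $k_*$,
\begin{equation}\label{e:minimal}
(k_*-1)/d<n^{1/(2k_*-3)} .
\end{equation}
So $\{C(1\vee P/d)\}^P\le n^{\varepsilon/20}$ when $c_1$ is small. Also $\sqrt{B/n}\lesssim n^{-\varepsilon/4}$ and $K\le n^{\varepsilon/10}\wedge e^P$. It follows that $KC^P\eta\lesssim P^{-2}$. Hence $\sum_b\cT_b\lesssim r^2P^{-2}\log^2K+P^6\omega^2$, which again gives \eqref{e:cells}.

\paragraph{Conclusion.}
By \eqref{e:feas}, the mass not matched within the cells is $O(t\sqrt{K/n}+t\alpha)$. It can be moved at cost at most one per unit. So $\widehat W_t$ is within squared distance $O(tR)$ of the graphon with rows $\bar x_a$ and row weights $\mu_a$.

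By Proposition~\ref{p:col}, that graphon is within squared distance $O(\gamma(\kappa_1)/d+\alpha)$ of the graphon with rows $\theta_a$ restricted to the retained columns. The latter differs from $W^*$ only in its column weights. With probability at least $1-e^{-t}$, these weights differ by $O(t\alpha+PL/m)=O(t\alpha)$ in total variation, and this bounds the squared distance.

It remains to compare $\kappa_1$ with $\kappa$. Since $\gamma$ is concave and $\gamma(0)=0$,
\[
\gamma(\kappa_1)\le\gamma(\kappa)+\sqrt{K^3L\log n/n}.
\]
The last term is $O(d\psi)$. In Case I, this holds because $K\le\log n$, $\log L\lesssim\sqrt{\log n}$ and $d\psi\ge n^{-1/3}/K$. In Case II, the term is $O(n^{-\varepsilon/4})$, whereas \eqref{e:minimal} gives $d\psi\gtrsim n^{-1/(2k_*-3)}/\log n$ with $k_*\ge C_*\log2$. This proves \eqref{e:tail}. \qed

\section{Proofs of the propositions}

\subsection{Proof of Proposition~\ref{p:col} (column partition)}

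\paragraph{A good event.}
Call a column type \emph{regular} if its probability is at least $Cq_*\log m/m$. The following statements hold together with probability at least $1-C/m$.
\begin{itemize}
\item[(i)] Inequality \eqref{e:testA} holds with the noise $\xi_i$ in place of $H_i$, for all $z$, $I$ and $\theta'$.
\item[(ii)] For all $z$ and all instruments, the fraction of batches satisfying \eqref{e:testB} is within $1/10$ of the probability of \eqref{e:testB} given $\boldsymbol V$.
\item[(iii)] Each row type with $\mu_a\ge C\log n/n$ has at least half of its expected number of rows in $I_1$.
\item[(iv)] Each regular type has at most $Cq$ times as many columns in $J_0$ as in any $J_v$. At most $Cq_*L\log m$ columns of $J_0$ are irregular.
\end{itemize}
Statement (i) follows from \eqref{e:basic} and a union bound, because $L^{2m}(m+1)^{KL}\le e^{Cn\kappa_1}$ and $\sum_IK^{|I|}(\kappa_1/K)^{|I|}\le e^{n\kappa_1}$. Statement (ii) is Lemma~\ref{l:vc} with at most $L^{3m}$ families, $(2q+1)KL$ parameters and degree $4q$. Statements (iii) and (iv) are Chernoff bounds.

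For the true partition, $\Pi_z\theta_a=0$ for all $a$. So it passes Test A by (i). Conditionally on the row labels and the entries outside $J_0$, Chebyshev's inequality bounds the probability of \eqref{e:testB} by $1/4$. So it passes Test B by (ii). Now let $z$ be any partition that passes both tests.

\paragraph{Large residuals.}
Take for $\theta'_i$ the true mean of row $i$, rounded to the grid. The rounding error has squared norm at most $d/m^2\le1$. Write $a_i$ for the type of row $i$. Test A and (i) give, for every $I$,
\[
\sum_{i\in I}|\Pi_z\theta_{a_i}|^2\le C'\big(n\kappa_1+|I|\log(K/\kappa_1)\big).
\]
Put $\Lambda=2C'\log(K/\kappa_1)\ge1$. Call a type \emph{far} if $|\Pi_z\theta_a|^2>\Lambda$, and \emph{near} otherwise. Taking for $I$ the far rows and using (iii), we get
\begin{equation}\label{e:far}
\sum_{a\text{ far}}\mu_a\lesssim\kappa_1,\qquad
\sum_{a\text{ far}}\mu_a|\Pi_z\theta_a|^2\lesssim\kappa_1+\frac{dK\log n}{n}\lesssim\gamma(\kappa_1)+d\alpha .
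\end{equation}
If the constant in the number of batches is large, a batch therefore contains a far row with probability at most $1/10$.

\paragraph{Small residuals.}
Let $\Pi'$ be the orthogonal projection onto the vectors in the range of $\Pi_z$ that vanish on the irregular columns. Put $v_a=\Pi'\theta_a$. By (iv) and \eqref{e:facts},
\[
|v_a|^2\le|\Pi_z\theta_a|^2\le|v_a|^2+Cd\alpha .
\]
It remains to prove that $\lambda:=\sum_{a\text{ near}}\mu_a|v_a|^2\lesssim\gamma(\kappa_1)$. All sums below are over near types, and $\Sigma_q=\sum_a\mu_av_a^{\otimes2q}$.

For a generic row $H$, let $Z_0=\Pi'H$. For $v\ge1$, replace each regular coordinate $j\in J_0$ by the average of $H$ over the columns of $J_v$ that have the type of $j$. Apply $\Pi'$ and call the result $Z_v$. Given the row type $a$, the vectors $Z_v$ are independent with mean $v_a$. By (iv), their covariances are at most $Cq\,\mathrm{Id}$.

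Let $F=\sum_{b\le K}c_bf_b^{\otimes2q}$, with each $f_b$ in the span of the $v_a$. Then $g=\sum_bc_bf_b\prod_{v\ge1}\langle f_b,Z_v\rangle$ is an instrument for $z$. The variable $\one_{\text{near}}\langle g,H\rangle$ has mean $\langle F,\Sigma_q\rangle$. Both its second moment and $\E\one_{\text{near}}|g|^2$ are at most
\[
V_F=\sum_a\mu_a\big\langle F,(v_av_a^\top+Cq\,\mathrm{Id})^{\otimes2q}F\big\rangle .
\]
Let $n'\asymp1/\kappa_1$ be the batch size. With probability at least $7/10$, a batch has the following three properties: it has no far row, $\sum|g|^2\le10n'V_F$, and $\sum\langle g,H_i\rangle$ is within $\sqrt{10n'V_F}$ of $n'\langle F,\Sigma_q\rangle$. Since $z$ passes Test B, (ii) shows that \eqref{e:testB} has probability at most $6/10$. Some outcome thus has the three properties and violates \eqref{e:testB}. Hence
\begin{equation}\label{e:key}
\langle F,\Sigma_q\rangle^2\le C\kappa_1V_F .
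\end{equation}

Take $q=1$, and let $F$ be the projection onto the span of the $v_a$. This span has dimension at most $K\wedge L$, so $\lambda^2\lesssim\kappa_1(\Lambda\lambda+K\wedge L)$. Since $\log^2K\lesssim K\wedge L$, we obtain
\[
\lambda\lesssim\kappa_1\Lambda+\sqrt{(K\wedge L)\kappa_1}\lesssim\sqrt{(K\wedge L)\kappa_1}.
\]
This suffices if $K\kappa_1\le e$. Otherwise $\Lambda\lesssim\log K$, and we must also show that $\lambda\lesssim q_*$. As $\lambda\le\Lambda$, we may assume $q_*\le c\log K$ for a small $c$. In particular, $\kappa_1\le K^{-1/2}$.

We have $\|\Sigma_i\|^2=\sum_{a,a'}\mu_a\mu_{a'}\langle v_a,v_{a'}\rangle^{2i}$, so $\|\Sigma_i\|\le\Lambda^i\|\Sigma_1\|$ for $i\ge1$. The operator $\sum_a\mu_a(v_av_a^\top)^{\otimes i}$ has norm at most $\|\Sigma_i\|$. Taking $F=\Sigma_q$ in \eqref{e:key} and expanding the tensor power gives
\[
\|\Sigma_q\|^2\le C\kappa_1(Cq)^{2q}\big\{1+\|\Sigma_1\|(1+\Lambda/q)^{2q}\big\}.
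\]
For $q=1$, this yields $\|\Sigma_1\|\lesssim\sqrt{\kappa_1}+\kappa_1\Lambda^2\lesssim K^{-1/4}$. For $q=q_*$, we have $(1+\Lambda/q)^{2q}\le K^{1/4}$, so $\|\Sigma_q\|^2\le\kappa_1(Cq)^{2q}$. On the other hand, the Cauchy--Schwarz and Jensen inequalities give
\[
\|\Sigma_q\|^2\ge\sum_a\mu_a^2|v_a|^{4q}\ge\lambda^{2q}/K .
\]
Therefore $\lambda\le Cq_*(K\kappa_1)^{1/(2q_*)}\lesssim q_*$. \qed

\subsection{Proof of Proposition~\ref{p:mom} (comparison of moments)}

\paragraph{First claim (random projection).}
Let $D=\lceil C\log K\rceil$ with $C$ large. Since $\cT\le4w$, we may assume that $P/D$ exceeds a large constant and that $P^2\omega\le1$. Let $G$ be a linear map into $\R^D$ with independent $\mathcal N(0,1/D)$ entries. By the Johnson--Lindenstrauss lemma, with probability at least $3/4$, it changes the norms of all the vectors $x_a$, $x_a-x_{a'}$ and $x_a^{(v)}-x_a$ by a factor at most two. We show that, with probability at least $3/4$,
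\begin{equation}\label{e:JL}
\|G^{\otimes T}M_T\|\le C^P\eta\quad\text{for all }T\subset[P].
\end{equation}

Let $M$ be a tensor of order $j\le D$ and rank at most $2K$. Contract any disjoint pairs of its indices. The result has norm at most $\sqrt{2K}\|M\|$, because for fixed free indices it is the trace of a matrix of rank at most $2K$. By Wick's formula, $\E\|G^{\otimes j}M\|^2$ is a combination of inner products of two such contractions. The coefficients are nonnegative and do not depend on $M$. Taking $M=u^{\otimes j}$ with $|u|=1$ shows that they sum to $\E|Gu|^{2j}\le3^j$. Thus
\[
\E\|G^{\otimes j}M\|^2\le2K\,3^D\|M\|^2 .
\]

Split $[P]$ into at most $2P/D$ groups of size at most $D$. For a subset $T'$ of a group, let $V_{T'}$ be the span of the tensors $\bigotimes_{v\in T'}x_a^{(v)}$, $a\in S$. It has dimension at most $2K$, and its elements have rank at most $2K$. Sum the last inequality over an orthonormal basis of each $V_{T'}$ and over the at most $P2^D$ sets $T'$. By Markov's inequality, with probability at least $3/4$, every $G^{\otimes T'}$ has norm at most $C^D$ on $V_{T'}$. Since $M_T$ lies in the tensor product of the spaces $V_{T\cap\text{group}}$, this proves \eqref{e:JL}. Fix a map $G$ with both properties.

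\paragraph{First claim (polynomial test functions).}
Fix $A\subset S$ and $h>0$. Let $\mathcal U$ be the $h$-neighborhood of $\{Gx_a:a\in A\}$. Let $f_0$ be the convolution of $\one_{\mathcal U}$ with $\mathcal N(0,h^2\mathrm{Id}/(4D))$. Then $0\le f_0\le1$ and $f_0(Gx_a)\ge1-e^{-D/2}$ for $a\in A$. Also $f_0(Gx_a)\le e^{-D/2}$ if $a$ is outside the set $A^{4h}$ of indices within distance $4h$ of $A$.

We have $\mathrm{vol}(\mathcal U)\le2K(2\pi eh^2/D)^{D/2}$. So $f_0(u)=\int e^{i\langle\zeta,u\rangle}\phi(\zeta)\,d\zeta$, where $|\phi|$ is at most $C^D$ times the density of $\mathcal N(0,4Dh^{-2}\mathrm{Id})$. Restricting the integral to $|\zeta|\le C_1D/h$ changes it by at most $e^{-D}$. Choose $h=25C_1D/P$, and replace the exponential by its Taylor polynomial of degree $P$. On $\{|u|\le2\}$, this adds an error of at most $C^De^{-P}\le e^{-D}$. We obtain a real polynomial $f$ of degree at most $P$ with
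\[
\sup_{|u|\le2}|f-f_0|\le2e^{-D},\qquad \sum_j\|\nabla^jf(0)\|/j!\le C^P .
\]

Let $F$ be the symmetric multi-affine function of $P$ vectors whose diagonal is $f$. For any $u$,
\[
F(u_1,\dots,u_P)=\sum_{j=0}^P\frac1{j!}\ave_{|T|=j}\Big\langle\nabla^jf(u),\bigotimes_{v\in T}(u_v-u)\Big\rangle .
\]
Put $F_a=F(Gx_a^{(1)},\dots,Gx_a^{(P)})$. Expanding at $u=0$ and using \eqref{e:JL} gives $|\sum_a(\mu_a-\nu_a)F_a|\le C^P\eta$.

Kellogg's inequality \cite{Kel} states that a real polynomial of degree at most $P$, bounded by one on the unit ball, has gradient of norm at most $P^2$ there. Applied repeatedly on the ball of radius two, it bounds the $j$th directional derivatives of $f$ by $2P^{2j}$. Expanding at $u=Gx_a$ then gives $|F_a-f(Gx_a)|\le CP^2\omega$. Consequently, for every $A\subset S$,
\[
\mu(A)\le\nu(A^{4h})+\eta',\qquad \eta'=C(e^{-D/2}+P^2\omega)w+C^P\eta .
\]
By the max-flow min-cut theorem, all but $\eta'$ of the mass of $\mu$ can be matched within distance $4h$. So $\cT\le16h^2w+4\eta'$. The claim follows from $e^{-D/2}\le P^{-2}$ and $P^2\omega\le P^{-2}+P^6\omega^2$.

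\paragraph{Second claim (isolating a cluster).}
If $K\omega>c$, the bound $\cT\le2\sum_a(\mu_a+\nu_a)|x_a|^2\le C(w+1/K)$ suffices. Otherwise we replace $\tau$ by $\tau\vee K\omega$, and so assume $K\omega\le\tau$.

For $g>0$, call $S'\subset S$ \emph{dense} if its points $x_a$ have diameter less than $2g(|S'|-1)/K$. This definition is modelled on Cartan's covering lemma. Let $\mathcal P_g$ be the partition of $S$ into the connected components of the family of dense sets. It becomes coarser as $g$ grows. In a shortest chain of dense sets joining two indices, each index occurs at most twice. Hence each class has diameter at most $8g$.

\begin{lemma}\label{l:zoom}
Let $g\ge4K\omega$ and $\varrho\ge1\vee g$. Let $A\in\mathcal P_g$ be contained in $\{a:|x_a|\le\varrho\}$, and let $o$ be one of its points. For every $T\subset\{2K+1,\dots,3K\}$, including $T=\emptyset$,
\[
\Big\|\sum_{a\in A}(\mu_a-\nu_a)\bigotimes_{v\in T}\frac{x_a^{(v)}-o}{8g}\Big\|\le\Big(\frac{C\varrho\tau}{g}\Big)^{2K-1}.
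\]
\end{lemma}

\begin{proof}
For a multi-affine function $f=\sum_{T'}\langle F_{T'},\bigotimes_{v\in T'}x^{(v)}\rangle$, put $\|f\|_*=\sum_{T'}\|F_{T'}\|$. This norm is submultiplicative for functions of disjoint sets of views. Let $u^{(v)}=(x^{(v)}-o)/(8g)$ and $\Phi=\langle F,\bigotimes_{v\in T}u^{(v)}\rangle$, with $\|F\|\le1$. For $A'\subset A$ and $B'\subset S\setminus A$, not both empty, put $p=|A'|+|B'|-1$. We construct a function $f_{A',B'}$ of the views in $T\cup[p]$ that equals $\Phi$ on $A'$, vanishes on $B'$, and satisfies
\begin{equation}\label{e:induct}
\deg f_{A',B'}\le p,\qquad \|f_{A',B'}\|_*\le4^K\prod_{v=1}^p\frac{CK\varrho}{gv}.
\end{equation}
If $A'$ is empty, take the zero function.

Suppose that $B'$ is empty and $A'=\{a_1,\dots,a_{p+1}\}$. We expand $\Phi$ as in Newton's interpolation formula, one view at a time. In a term that already contains $j$ differences, write the next factor as
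\[
u^{(v)}=u^{(v)}_{a_{j+1}}+\big(u^{(v)}-u^{(v)}_{a_{j+1}}\big).
\]
A term with $p+1$ differences vanishes on $A'$, and we drop it. At most $2^K$ terms remain. Each has degree at most $p$ and norm at most $2^K(C\varrho/g)^p$. This gives \eqref{e:induct}, since $p\le2K$.

If neither set is empty, then $A'\cup B'$ is not dense. So there are $a\in A'$ and $b\in B'$ with $|x_a-x_b|\ge gp/K$, and hence $|x_a^{(p)}-x_b^{(p)}|\ge gp/(2K)$. There is thus an affine function $\ell$ of view $p$ that equals one at $a$ and zero at $b$, with $\|\ell\|_*+\|1-\ell\|_*\le CK\varrho/(gp)$. Define
\[
f_{A',B'}=\ell\,f_{A',B'\setminus\{b\}}+(1-\ell)\,f_{A'\setminus\{a\},B'} .
\]
This function has the required values, and \eqref{e:induct} follows by induction.

The function $f_{A,S\setminus A}$ has degree at most $2K-1$. Its norm is at most $4^K(CK\varrho/g)^{2K-1}/(2K-1)!\le(C'\varrho/g)^{2K-1}$. Integrating it against $\mu-\nu$ proves the lemma.
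\end{proof}

\paragraph{Second claim (matching across scales).}
Let $g_j=2^jA_0\tau$ and $\varrho_j=2^{j/10}$, where $A_0$ is a large constant. Choose $c$ so that $8g_0\le1$. Match $\mu$ and $\nu$ optimally inside each class of $\mathcal P_{g_0}$. Then, for $j=1,2,\dots$, match as much of the remaining mass as possible inside each class of $\mathcal P_{g_j}$. After stage $j$, the unmatched mass in a class $A$ is $|\mu(A)-\nu(A)|$.

At stage $0$, apply Lemma~\ref{l:zoom} and then claim 1, with $K$ views and unit length $8g_0$, to each class that meets the unit ball. The other classes have total mass at most $e^{-K}$. For $A_0$ large, the cost of this stage is at most
\[
C(g_0^2K^{-2}\log^2K+K^6\omega^2)w+Cg_0^2K^{-3}.
\]

If $4g_j\le\varrho_j$, the classes of $\mathcal P_{g_j}$ that meet the ball of radius $\varrho_j$ lie in the ball of radius $3\varrho_j$. By Lemma~\ref{l:zoom} with $T=\emptyset$, the mass unmatched after stage $j$ is then at most
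\[
e^{-K\varrho_j^2}+2K(C2^{-0.9j}/A_0)^{2K-1}\le CK^{-3}2^{-2.7j}.
\]
If $4g_j>\varrho_j$, every pair at distance more than $8g_j$ has an endpoint outside the ball of radius $\varrho_j$. In both cases, the mass moved farther than $8g_j$ is at most $CK^{-3}2^{-2.7j}$. The stages $j\ge1$ thus cost at most $CK^{-3}\sum_{j\ge0}g_j^22^{-2.7j}\le C\tau^2K^{-3}$. \qed

\section{Proof of Theorem~\ref{t:low} (lower bounds)}

It suffices to bound $\mathcal R$ below by each term, truncated at one. Theorem 4 of \cite{DM} gives the lower bound in \eqref{e:old} when $K$ and $L$ exceed an absolute constant and satisfy condition (a) of Assumption~\ref{a:size}. This covers the first, fourth and fifth terms for large $K,L$. Under Assumption~\ref{a:size}, if one of $K,L$ is bounded then so is the other. That case is completed in Section~\ref{s:bounded}.

For a vector $x$ with entries in $[-1/4,1/4]$, let $\mathsf P_x$ be the product of the binomial laws with parameters $N$ and $\rho(1/2+x_j)$. A direct computation gives
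\begin{equation}\label{e:LR}
\int\frac{d\mathsf P_x\,d\mathsf P_y}{d\mathsf P_{x^0}}=\prod_j\big\{1+\varsigma_j(x_j-x_j^0)(y_j-x_j^0)\big\}^N .
\end{equation}
Here $\varsigma_j=\rho^2/\{p_j(1-p_j)\}\in[\rho,16\rho]$, with $p_j=\rho(1/2+x^0_j)$.

\subsection{Error due to the distribution of the rows}\label{s:lowrow}

Put $k=k_*$ and $\tau^2=ck^2\psi$ with $c$ small. Then $\tau\le1/4$ and $d\tau^2\le ckn^{-1/(2k-1)}$. For $D\le L$, identify $x\in[-1,1]^D$ with a step function on $D$ equal intervals. A probability measure $\mu$ on $[-1,1]^D$ with at most $K$ atoms defines a graphon $W_\mu\in\mathcal W_\rho[K,L]$ with rows $\rho(1/2+\tau x)$, $x\sim\mu$.

\begin{lemma}\label{l:chi}
If $\mu$ and $\nu$ have the same moments up to degree $2k-2$, then $\mathcal R\ge c\rho^{-2}\delta^2(W_\mu,W_\nu)$.
\end{lemma}

\begin{proof}
Condition on $\boldsymbol V$ and write $\tilde x=(\tau x(V_j))_j$. One row has law $\mathsf Q_\mu=\int\mathsf P_{\tilde x}\,d\mu$. By Jensen's inequality, pointwise,
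\[
\mathsf Q_\mu\ge\exp\int\log\mathsf P_{\tilde x}\,d\mu=Z\,\mathsf P_{x^0}.
\]
Here $Z$ is a normalizing constant and $x^0\in[-\tau,\tau]^m$, since taking the geometric mean averages the natural parameters. Another use of Jensen's inequality gives $Z\ge\exp(-\int\mathrm{KL}(\mathsf P_0\|\mathsf P_{\tilde x})\,d\mu)\ge e^{-Cd\tau^2}$. Expand \eqref{e:LR} and integrate twice against $\mu-\nu$. The terms of degree at most $2k-2$ vanish, so
\[
\chi^2(\mathsf Q_\nu\|\mathsf Q_\mu)\le4e^{Cd\tau^2}\sum_{j\ge2k-1}\frac{(Cd\tau^2)^j}{j!}\le\frac1{10n}.
\]
The two laws of $(\boldsymbol V,\mathbf H)$ are thus within total variation $1/2$. Le Cam's two-point bound concludes the proof.
\end{proof}

\paragraph{One dimension.}
Give the points $\cos(i\pi/(2k-1))$, $0\le i\le2k-1$, the weights $(-1)^i$, halved at both ends. By the discrete orthogonality of Chebyshev polynomials, this signed measure annihilates the polynomials of degree at most $2k-2$. Its normalized positive and negative parts $\mu,\nu$ have $k$ atoms each. A fixed fraction of $\mu$ has angle in $[\pi/4,3\pi/4]$ and lies at distance at least $c/k$ from the support of $\nu$. With $D=1$, the graphons do not depend on the column, and $\delta(W_\mu,W_\nu)\gtrsim\rho\tau/k$. Hence $\mathcal R\gtrsim\psi$. This suffices when $K/k$ is bounded.

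\paragraph{Higher dimension.}
Let $K/k$ be large. Put
\[
J=k\wedge\lfloor\tfrac1{40}\log(K/k)\rfloor,\qquad D=20J\le L,\qquad h=J/(100k).
\]
Let $\nu_0$ be uniform on $\{\pm1\}^D$. By Carath\'eodory's theorem, some probability measure $\mu_0$ on $\{\pm1\}^D$ has the same moments of degree less than $J$ and at most $(20e)^J\le e^{D/5}$ atoms. We cancel the higher moments by adding dilated copies of these two measures.

Let $f$ lie in the span of $u^J,\dots,u^{2k-2}$, with $|f|\le1$ on $[-1,1]$. Bernstein's growth inequality gives $|f(u)|\le(|u|+\sqrt{1+|u|^2})^{2k}\le e^{2k|u|}$ for complex $u$. The Schwarz lemma on the disc of radius $J/k$ then gives $|f(h)|\le(e^2/100)^J\le1/10$. By duality and Carath\'eodory's theorem, there are at most $2k$ points $u_i\in[-1,1]$ and reals $\beta_i$ with
\[
\sum_i|\beta_i|\le1/10,\qquad \sum_i\beta_iu_i^j=h^j\quad(J\le j\le2k-2).
\]
Write $\mu_0^u$ for the image of $\mu_0$ under $x\mapsto ux$, and likewise for $\nu_0$. Define probability measures
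\[
\mu\propto\mu_0^h+\sum_i(\beta_i^+\nu_0^{u_i}+\beta_i^-\mu_0^{u_i}),\qquad
\nu\propto\nu_0^h+\sum_i(\beta_i^+\mu_0^{u_i}+\beta_i^-\nu_0^{u_i}).
\]
They have the same moments up to degree $2k-2$. Each has at most $(2k+1)2^D\le K$ atoms.

Two points of $\{\pm1\}^D$ in one $\mathbb L^2$ ball of radius $1/4$ differ in at most $D/16$ coordinates. By Hoeffding's inequality, such a ball has $\nu_0$-mass at most $e^{-0.38D}$. Any $e^{D/5}$ such balls therefore cover mass at most $0.03$. After any relabelling of rows and columns, a fraction at least $0.9$ of the rows of $W_\mu$ still belongs to a set of $e^{D/5}$ functions. Hence $\delta(W_\mu,W_\nu)\gtrsim\rho\tau h$, and $\mathcal R\gtrsim J^2\psi$.

If $J<k$ or $k\ge\log n$, then $J\gtrsim\log(eK/k)$. Otherwise $J=k$ and, by the definition of $k_*$, $\psi=k^{-2}$. In every case, $\mathcal R\gtrsim1\wedge\psi\log^2(eK/k_*)$.

\subsection{Error due to the unknown column partition}

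Let $K$ and $L$ be large. If $K\ge n^\varepsilon$, the bound just proved is at least $c(1\wedge\log K/d)$, which dominates $1\wedge\gamma(\kappa)/d$. We may thus assume $K<n^\varepsilon$, so that $m/L\ge\log^{16}L$. We rename $\lfloor K/2\rfloor$ and $\lfloor L/2\rfloor$ as $K$ and $L$. This changes $\gamma(\kappa)$ by a bounded factor, and $K\ge\frac13\log^2L$ still holds. Put $r=K\wedge L$.

For $Q\in\{\pm1\}^{K\times L}$, let $W_Q$ have $2K\times2L$ equal blocks with values
\[
\frac\rho2+\rho\tau\begin{pmatrix}Q&-Q\\-Q&Q\end{pmatrix}.
\]
Put $\lambda=N\varsigma m\tau^2\asymp d\tau^2$, where $\varsigma$ is the coefficient in \eqref{e:LR} for $x^0=0$. Choose $\tau\le1/4$ with $\tau^2\asymp1\wedge\gamma(\kappa)/d$ and $\lambda\le c_3\gamma(\kappa)$, where $c_3$ is small. We draw $Q$ uniformly at random.

\paragraph{Small balls.}
By Birkhoff's theorem, the infimum defining $\delta(W_Q,W_{Q'})$ is attained at permutations of the blocks. If $\delta(W_Q,W_{Q'})\le\rho\tau/4$, then $Q$ differs in at most $KL/16$ entries from the upper left corner of a rearrangement of the block matrix of $Q'$. So, for any fixed graphon $W$, the event $\delta(W,W_Q)\le\rho\tau/8$ has prior probability at most
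\begin{equation}\label{e:ball}
(2K)!\,(2L)!\,e^{-0.38KL}\le e^{-KL/8}.
\end{equation}

\paragraph{A second moment.}
Each column has a random sign and a uniform label $\ell_j\in[L]$. Let $\Omega$ be the event that no label occurs more than $2m/L$ times. Then $\Prob(\Omega^c)\le Le^{-m/(3L)}\le0.01$. Let $\mathcal L_Q$ be the density of the law of $\mathbf H$ under $W_Q$, restricted to $\Omega$, with respect to its law $\Prob_0$ under the constant graphon $\rho/2$.

Call $Q$ \emph{good} if Lemma~\ref{l:sign} holds for $Q$ when $K\ge L$, or for $Q^\top$ when $K<L$. We show that, for good $Q$,
\begin{equation}\label{e:second}
\E_0\mathcal L_Q^2\le e^{KL/16}.
\end{equation}
This is enough. By the Cauchy--Schwarz inequality, \eqref{e:ball} and \eqref{e:second}, any estimator is within $\rho\tau/8$ of $W_Q$ with average probability at most $0.02+e^{-KL/32}\le1/2$. Hence $\mathcal R\gtrsim\tau^2$.

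To prove \eqref{e:second}, take two independent copies of the labels. Let $O=\sum_j\epsilon_je_{\ell_j}e_{\ell'_j}^\top$, where $\epsilon_j$ is the product of the two signs of column $j$. On $\Omega\cap\Omega'$, we have $\|O\|_\op\le2m/L$. Using \eqref{e:LR}, the bound $1+u\le e^u$, and averaging over the row labels, we get
\begin{equation}\label{e:Xi}
\E_0\mathcal L_Q^2\le\E\,\one_{\Omega\cap\Omega'}e^{n\Xi},\qquad
\Xi=\ave_{k,k'}\Big\{\cosh\Big(\frac\lambda m(QOQ^\top)_{kk'}\Big)-1\Big\}.
\end{equation}
Let $Z=O$ if $K\ge L$, and $Z=QOQ^\top/K$ if $K<L$. This is an $r\times r$ matrix, and $\|Z\|_\op\le Cm/r$ on $\Omega\cap\Omega'$. We claim that, on this event,
\begin{equation}\label{e:quad}
n\Xi\le Cc_3\,\frac{r\log L}{m}\,\|Z\|^2 .
\end{equation}

If $K<L$, the arguments of $\cosh$ are at most $\lambda$ in absolute value. So $\Xi\le\lambda^2e^\lambda\|Z\|^2/m^2$. Since $\lambda e^{\lambda/2}\le e^\lambda-1\le c_3\sqrt{K\kappa}$, this gives \eqref{e:quad}.

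If $K\ge L$, apply Lemma~\ref{l:sign} to the vectors $\lambda OQ_{k'}/m$, where $Q_{k'}$ is a row of $Q$. Their norms are at most $2\lambda/\sqrt L\le1$. This gives
\[
\Xi\le C\lambda^2\big(1+\sqrt{L/K}\,e^{2\lambda}\big)\|Z\|^2/m^2 .
\]
We have $\lambda^2\le c_3L\kappa$, which settles the case $\lambda\le1$. If $\lambda>1$, then $\sqrt{L\kappa}\le c_3L\kappa$ and $\lambda^2e^{2\lambda}\le e^{4\lambda}-1\le\sqrt{K\kappa}$. So \eqref{e:quad} holds again.

\paragraph{The overlap of the columns.}
Write $Z=\sum_j\epsilon_jq_{\ell_j}q_{\ell'_j}^\top$. Here $q_\ell=e_\ell$ if $K\ge L$, and otherwise $q_\ell$ is the $\ell$th column of $Q/\sqrt K$. For every matrix $A$ with $\|A\|_\op\le\frac14\log L$,
\begin{equation}\label{e:mgf}
\log\E e^{\langle A,Z\rangle}\le m\ave_{\ell,\ell'}\{\cosh(q_\ell^\top Aq_{\ell'})-1\}\le\frac{Cm\|A\|^2}{r\log L}.
\end{equation}
Indeed, if $K\ge L$, the average is at most $L^{-7/4}\|A\|^2$. If $K<L$, Lemma~\ref{l:sign} applied to the vectors $Aq_{\ell'}/\sqrt K$ bounds it by $CK^{-2}(1+\sqrt K\,L^{-1/4})\|A\|^2$.

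Let $\beta=c\,r\log L/m$, with a small absolute constant $c$. Let $\mathcal N$ be a maximal $r\sqrt\beta$-separated subset, in Frobenius norm, of $\{\|A\|_\op\le\frac14\log L\}$. On $\Omega\cap\Omega'$, the matrix $2\beta Z$ belongs to this set. Completing the square gives
\[
\beta\|Z\|^2\le r^2+\max_{A\in\mathcal N}\big\{\langle A,Z\rangle-\|A\|^2/(4\beta)\big\}.
\]
At most $(2j+1)^{r^2}$ points of $\mathcal N$ have norm at most $jr\sqrt\beta$. By \eqref{e:mgf},
\[
\E\,\one_{\Omega\cap\Omega'}e^{\beta\|Z\|^2}\le e^{r^2}\sum_{A\in\mathcal N}e^{-\|A\|^2/(8\beta)}\le e^{Cr^2}.
\]
Together with \eqref{e:Xi}, \eqref{e:quad} and Jensen's inequality, this gives $\E_0\mathcal L_Q^2\le e^{C'c_3r^2}$. For small $c_3$, we obtain \eqref{e:second}.

\subsection{Bounded numbers of blocks}\label{s:bounded}

Here $m\lesssim n$, and Section~\ref{s:lowrow} gives $\mathcal R\gtrsim\psi$. The other terms are $O(m^{-1/2}+\sqrt{m/n}/d)$.

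The graphons $\rho\one_{\{v<1/2\}}$ and $\rho\one_{\{v<1/2+c/\sqrt m\}}$ are at squared distance $c\rho^2/\sqrt m$. The laws of their column types are within total variation $1/2$. So $\mathcal R\gtrsim m^{-1/2}$.

Next, as in \cite{DM}, compare the constant graphon $\rho/2$ with $W_Q$ for the $1\times1$ matrix $Q=(1)$. Their distance is $\rho\tau$. The second moment of the likelihood ratio is at most
\[
\E\cosh^n\Big(\frac\lambda m\sum_j\epsilon_j\Big)\le(1-n\lambda^2/m)^{-1/2}.
\]
Taking $\tau^2=c(1\wedge\sqrt{m/n}/d)$ and applying Le Cam's bound completes the proof. \qed

\section{Auxiliary results}

\begin{lemma}\label{l:noise}
Let $\rho=1$. In the first two claims, the latent variables are fixed and the inner products are unnormalized.
\begin{enumerate}
\item For every matrix $w$ with $\|w\|_\infty\le1$,
\begin{equation}\label{e:basic}
\E\exp\big\{\tfrac s{16}\big(\langle w,\xi\rangle-\tfrac18\|w\|^2\big)\big\}\le e^{-s\|w\|^2/256}.
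\end{equation}
\item Fix $J$ disjoint sets of entries. Let $X$ be the supremum of $\langle w,\xi\rangle-\frac14\|w\|^2$ over the $w$ with $\|w\|_\infty\le1$ that are constant on each set and zero elsewhere. Then $\E e^{sX/16}\le C^J$.
\item The least squares estimator of Section~\ref{s:est} satisfies
\[
\E\,\delta^2(\widehat W,W^*)\lesssim\frac{KL+n\log K+m\log L}{snm}+\sqrt{\frac Kn}+\sqrt{\frac Lm}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Bernstein condition gives $\E e^{u\xi_{ij}}\le e^{u^2/s}$ for $|u|\le s/2$. This proves \eqref{e:basic}.

For the second claim, independence reduces the proof to one set, of size $p$. Round the maximizing value of $w$ away from zero, to the grid formed by $\pm1$ and the multiples of $(sp)^{-1/2}$ in $[-1,1]$. The rounded matrix $w'$ satisfies $X\le\langle w',\xi\rangle-\frac18\|w'\|^2+1/(4s)$. Now sum \eqref{e:basic} over the grid.

For the third claim, the error matrix $\Delta$ satisfies $\frac14\|\Delta\|^2\le\langle\Delta,\xi\rangle-\frac14\|\Delta\|^2$. Given the selected partitions, $\Delta$ is the orthogonal sum of a deterministic matrix and a block-constant matrix, both with entries in $[-1,1]$. The first two claims and the Cauchy--Schwarz inequality give $\E e^{s\|\Delta\|^2/128}\le K^nL^mC^{KL}$. Finally, by Proposition 1 of \cite{DM}, the step function of the true mean matrix has expected squared distance at most $(\sqrt{K/n}+\sqrt{L/m})/2$ from $W^*$.
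\end{proof}

\begin{lemma}\label{l:vc}
Let $Z_1,\dots,Z_B$ be i.i.d. Consider at most $e^h$ families of events, each of the form $\{f(Z,w)>0\}$, $w\in\R^p$, where $f(Z,\cdot)$ is a polynomial of degree at most $\Delta$. Suppose that $B\ge C(h+p\log(2\Delta)+t)$. Then, with probability at least $1-e^{-t}$, the empirical frequency of every such event is within $1/10$ of its probability.
\end{lemma}

\begin{proof}
By Warren's theorem \cite{War}, any $B\ge p$ polynomials of degree at most $\Delta$ in $p$ variables have at most $(C\Delta B/p)^p$ sign patterns. The Vapnik--Chervonenkis inequality then bounds the failure probability by $8e^h(C\Delta B/p)^pe^{-B/3200}$.
\end{proof}

\begin{lemma}\label{l:sign}
Let $Q$ be a uniform random sign matrix with rows $Q_1,\dots,Q_a\in\R^b$, where $a\ge b$. With probability at least $0.99$, we have $\|Q\|_\op^2\le Ca$ and, for all $|w|\le1$,
\[
\ave_k\{\cosh\langle Q_k,w\rangle-1\}\le C|w|^2\big(1+\sqrt{b/a}\,e^{\sqrt b|w|}\big).
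\]
\end{lemma}

\begin{proof}
A fixed set of $i$ rows has squared operator norm at most $C(b+i+u)$ with probability at least $1-e^{-u}$. By a union bound, with probability at least $0.99$, every set of $i$ rows has squared operator norm at most $C(b+i\log(ea/i))$, for every $i$.

Order the numbers $|\langle Q_k,w\rangle|$ decreasingly, and use $\cosh u-1\le u^2e^{|u|}$. The first $b$ numbers are at most $\sqrt b|w|$. They contribute at most $C(b/a)\log(ea/b)|w|^2e^{\sqrt b|w|}$ to the average. For $i>b$, the $i$th number is at most $C|w|\sqrt{\log(ea/i)}$. These numbers contribute at most $C|w|^2$.
\end{proof}

\end{document}
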